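# Dynamics of two languages competing on a lattice: pinning beyond weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapitula and Kevrekidis extended the Abrams–Strogatz language model to a lattice. They established stable fronts and spots at weak coupling, and found numerically that fronts stay pinned on an interval of prestige values however strong the coupling is. We study this for every volatility $p>1$, every dimension, every even influence of finite range, and every rational direction. For each $p$ the pinning interval has positive length at all but finitely many couplings. For each coupling, including the infinite one, it has positive length at all but a discrete set of $p$. The proof uses the doubly exponential tails of a front to obtain quasianalytic dependence on the parameters. In the original case $p=2$ there are no exceptions along the axes, and spots of arbitrary size exist at every coupling. We also prove a rule conjectured for the fate of a spot.

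## 1. Introduction

Abrams and Strogatz [1] described the decline of a language by the equation
$$
\dot u=(1-u)u^p-Au(1-u)^p. \tag{1.1}
$$
A fraction $u$ of the population speaks language $U$ and the rest speak $V$. The parameter $A>0$ is the prestige of $V$ relative to $U$, and $p$ is the volatility, which is near $1.3$ in their data. We assume $p>1$. The states $0$ and $1$ are then stable, and are separated by
$$
\theta_A=\frac{A^{1/(p-1)}}{1+A^{1/(p-1)}},
$$
so one language almost always disappears. Mira and Paredes [17] added bilingual speakers to the model, and Luck and Mehta [15] obtained coexistence from a prestige that varies in space.

Kapitula and Kevrekidis [12] kept the prestige uniform and placed the population on a network:
$$
\dot u_x=(1-u_x)\sum_y I_{xy}u_y^p-Au_x\sum_y I_{xy}(1-u_y)^p. \tag{1.2}
$$
They considered $p=2$ on the square lattice, with on-site influence $\epsilon_0$, nearest-neighbor influence $\epsilon_1$, and coupling $R_1=\epsilon_1/\epsilon_0$. For small $R_1$ they obtained stable fronts, stripes and spots from the implicit function theorem. They also argued that a front which is stable in one dimension is stable in two. Beyond weak coupling their findings are numerical:

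- Fronts are stationary for $A$ in an interval $(A_-,A_+)$ and move outside it. The interval does not close as $R_1\to\infty$, where $A_+\approx1.0082$.
- Other values of $p>1$ appear to behave in the same way.
- At $R_1=0.1$ there appears to be no bound on the size of a spot.
- After a change of prestige, a spot grows or shrinks to the next stable state. They asked for a precise version of this rule.

Pinning has a long history for lattices with linear coupling. Keener [13] proved it at weak coupling. Mallet-Paret [16] showed that the wave speed vanishes on an interval of parameters, which may be a single point. This collapse does occur for suitable nonlinearities; see Carpio and Bonilla [6], Hupkes, Pelinovsky and Sandstede [10], and Hesoun, Stehlík and Volek [7]. Bistability and symmetry therefore do not guarantee pinning. Hoffman and Mallet-Paret [8] study its dependence on direction for generic nonlinearities, and Hupkes et al. [11] give explicit pinning regions on trees. Bramburger and Sandstede [5] treat planar spots at weak coupling.

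The classical tool for excluding a continuum of saddle connections is Ushiki's theorem [20] on entire maps. It does not apply to (1.2), where the spatial recursion is multivalued and, for noninteger $p$, is not analytic at $0$ or $1$.

The main result of this paper is Theorem 3.2, which proves pinning for (1.2) at arbitrary coupling and volatility, apart from a thin exceptional set. We show that a collapse of the interval cannot recur along a convergent sequence of parameters without spreading along a whole line of parameters. Each such line contains points at which pinning can be seen directly. Theorem 3.3 removes the exceptions in the setting of [12], and Theorems 4.1 and 4.2 establish the two observations about spots. Our use of sub- and supersolutions is standard [2, 19], as is the link between depinning and a positive null vector [6, 8].

## 2. The model on a lattice

Let the sites form a countable set $\Lambda$. We assume that $I$ is nonnegative and irreducible, that each row has finitely many nonzero entries, and that the row sums lie between two positive constants. Our main example is
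$$
\Lambda=\mathbb Z^d,\qquad I_{xy}=J(y-x),\qquad J(0)=\epsilon_0\ge0 .
$$
Here $J\geq 0$ is even, and its support is finite and generates $\mathbb Z^d$. We regard $J$ as fixed away from the origin. The *nearest-neighbor lattice* has $J(\pm e_i)=\epsilon_1$ and no other off-site influence. On it, $\epsilon_0=0$ is the limit $R_1=\infty$.

For real $u\in\ell^\infty(\Lambda)$ put
$$
S_x=\sum_yI_{xy}(u_y)_+^p,\qquad T_x=\sum_yI_{xy}(1-u_y)_+^p,\qquad \Phi_A(u)=\frac{S}{S+AT}.
$$
The denominator is bounded away from zero, and (1.2) reads
$$
\dot u=(S+AT)\,(\Phi_A(u)-u).
$$
The map $\Phi_A$ preserves order, is nonincreasing in $A$, and satisfies $\Phi_{1/A}(1-u)=1-\Phi_A(u)$. It is $C^1$ in $(u,A,p,\epsilon_0)$, with locally uniformly continuous derivatives, and it remains so for slightly negative $\epsilon_0$. For $0\le u\le1$ its derivative $L=D_u\Phi_A$ has entries
$$
L_{xy}=pA\,I_{xy}\,\frac{T_xu_y^{p-1}+S_x(1-u_y)^{p-1}}{(S_x+AT_x)^2}. \tag{2.1}
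$$
Direct calculation and Hölder's inequality give
$$
\partial_A\Phi_A=-\frac{\Phi_A(1-\Phi_A)}{A},\qquad L\mathbf 1\le C\,[\Phi_A(1-\Phi_A)]^{1-1/p}. \tag{2.2}
$$
By irreducibility, a steady state other than $0$ and $1$ takes all its values in $(0,1)$.

### 2.1. Comparison

We call $v$ a *subsolution* if $\Phi_A(v)\ge v$, and a *strict* one if $\inf(\Phi_A(v)-v)>0$. Supersolutions are defined by the reverse inequalities. Suprema of subsolutions are subsolutions, and infima of supersolutions are supersolutions.

If $v$ is a subsolution, the iterates $\Phi_A^n(v)$ increase pointwise to a steady state $\lceil v\rceil$. This state lies below every supersolution that lies above $v$. The system (1.2) is cooperative on $[0,1]^\Lambda$, so it obeys the comparison principle, and the solution starting at $v_+$ increases to $\lceil v\rceil$.

**Lemma 2.1.** *If $v\in[0,1]^\Lambda$ is a subsolution at $A_0$ and $A<A_0$, then $v-\delta$ is a strict subsolution at $A$ for all small $\delta>0$.*

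*Proof.* Let $b=\Phi_A(v)(1-\Phi_A(v))$. We have $\Phi_A(v)-\Phi_{A_0}(v)\ge(1-A/A_0)b$, so by (2.2),
$$
\Phi_A(v-\delta)-(v-\delta)\ge(1-A/A_0)\,b+\delta\,(1-Cb^{1-1/p})-o(\delta)
$$
uniformly in $x$. Where $Cb^{1-1/p}\le1/2$, the right side is at least $\delta/2-o(\delta)$. Elsewhere the first term is bounded below independently of $\delta$. ∎

### 2.2. Spectral stability

Call a steady state *localized* if it is neither $0$ nor $1$, and $u_x(1-u_x)\to0$ as $x\to\infty$. The second condition is void if $\Lambda$ is finite.

At a localized state the row sums of $L$ tend to zero, so $L$ is compact. It is also nonnegative and irreducible. By the Krein–Rutman theorem [18], its spectral radius $r>0$ is a simple eigenvalue. The right eigenvector $\phi$ is positive and bounded, and the left eigenvector $\psi$ is positive and summable. Exponential stability below means nonlinear exponential stability in $\ell^\infty$.

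**Lemma 2.2.** *Let $u$ be a steady state, assumed localized in (b)–(d).*

*(a) If $Ly\le y-\gamma$ for some bounded $y\ge1$ and some $\gamma>0$, then $u$ is exponentially stable. When $r<1$ one may take $y=(1-L)^{-1}\mathbf 1$.*

*(b) If $r\neq1$, there are strict subsolutions arbitrarily close to $u$.*

*(c) If $u=\lceil v\rceil$ for a strict subsolution $v$, then $r\le1$.*

*(d) If $r=1$ and $o$ is any site, the derivative of $(u,A)\mapsto(u-\Phi_A(u),u_o)$ is invertible. Hence the nearby steady states form a $C^1$ family $(u(s),A(s))$ with $s=u_o$, depending also on $p$ and $\epsilon_0$. At every localized member with $r=1$ we have $\partial_sA=0$.*

*Proof.* (a) The linearization $\mathcal L=(S+AT)(L-1)$ of (1.2) has nonnegative off-diagonal entries, and $\mathcal Ly\le-\gamma'y$ for some $\gamma'>0$. Thus $\|e^{t\mathcal L}\|\le Ce^{-\gamma't}$, and the principle of linearized stability applies.

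(b) Let $z=\operatorname{sgn}(r-1)\phi-\kappa\mathbf 1$, so that
$$
(L-1)z=|r-1|\phi+\kappa(\mathbf 1-L\mathbf 1).
$$
Since $L\mathbf 1\le1/2$ outside a finite set, this has positive infimum for small $\kappa>0$. Hence, for small $\eta>0$, $u+\eta z$ is a strict subsolution and $u-\eta z$ is a strict supersolution.

(c) Strictness gives $\inf(u-v)>0$, so $u-\eta z\ge v$ for small $\eta$. If $r>1$ and $\kappa$ is small, then $z$ has a positive entry. This contradicts $\lceil v\rceil\le u-\eta z$.

(d) The derivative is Fredholm of index zero. Suppose that $(1-L)w=\alpha\,\partial_A\Phi_A$. Pairing with $\psi$ and using (2.2) gives $\alpha=0$, so $w$ is a multiple of $\phi$. If also $w_o=0$, then $w=0$. The same pairing, applied to $(w,\alpha)=(\partial_su,\partial_sA)$, gives the last claim. ∎

## 3. Existence and spectral stability of stripes

Fix a primitive vector $\nu\in\mathbb Z^d$. States of the form $u_x=U_{\nu\cdot x}$ obey (1.2) on $\mathbb Z$ with the even kernel
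$$
c_k=\sum_{\nu\cdot z=k}J(z).
$$
Write $c=\sum_kc_k$, and let $N\geq1$ be the largest index with $c_N>0$. Only $c_0$ depends on $\epsilon_0$. A *front* is a nondecreasing steady state with limits $U_{-\infty}=0$ and $U_{+\infty}=1$. The reflection $U_j\mapsto1-U_{-j}$ exchanges fronts at $A$ with fronts at $1/A$.

**Theorem 3.1.** *For each $p>1$ and $\epsilon_0\ge0$ there is a number $A_+\ge1$ such that, with $A_-=1/A_+$, the following hold.*

*(a) A front exists if and only if $A_-\le A\le A_+$.*

*(b) If $A<A_-$, language $U$ invades at a positive speed. Precisely, there is $\sigma>0$ such that every solution in $[0,1]^{\mathbb Z^d}$ with $\inf\{u_x(0):\nu\cdot x\ge0\}>\theta_A$ satisfies $\inf\{u_x(t):\nu\cdot x\ge-\sigma t\}\to1$. If $A>A_+$, language $V$ invades in the same sense.*

*(c) For all but finitely many $A\in[A_-,A_+]$ there is a front that is exponentially stable in $\ell^\infty(\mathbb Z^d)$. For these $A$ there are exponentially stable stripe patterns with any prescribed sequence of sufficiently large widths.*

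**Theorem 3.2.** *For each $p>1$, we have $A_-<1<A_+$ for all but finitely many $\epsilon_0\ge0$. For each $\epsilon_0\ge0$, we have $A_-<1<A_+$ for all $p>1$ outside a set which is finite or is a sequence tending to $1$.*

**Theorem 3.3.** *On the nearest-neighbor lattice with $d\ge2$, $p=2$ and $\nu=e_1$, we have $A_+\ge1.005$ for all $\epsilon_0\ge0$ and $\epsilon_1>0$.*

### 3.1. Existence: fronts

We first show that a monotone steady state cannot linger near $\theta_A$. Write $D_j=U_{j+1}-U_j$.

**Lemma 3.4.** *Let $(A,p,\epsilon_0)$ range over a compact set. There are $\delta>0$ and $n>N$ with the following property. If $U$ is nondecreasing, and $U_j=\Phi_A(U)_j$ and $|U_j-\theta_A|\le\delta$ for $|j|\le2n$, then $D_j=0$ for $|j|<n$.*

*Proof.* Choose $p'\in(1,\min p)$ and $n>N$ with $p'\cos(\pi N/2n)>1$. At the constant state $\theta_A$, formula (2.1) gives $L_{j,j+k}=pc_k/c$. For small $\delta$ the mean value theorem therefore yields
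$$
D_j\ge p'\sum_k\frac{c_k}{c}D_{j+k},\qquad |j|<n.
$$
Let $\chi_j=\cos(\pi j/2n)$ for $|j|<n$, and $\chi_j=0$ otherwise. As the kernel is even, $\sum_k(c_k/c)\chi_{j+k}\ge\cos(\pi N/2n)\chi_j$ for every $j$. Multiplying the displayed inequality by $\chi_j$ and summing, we get
$$
\sum_j\chi_jD_j\ge p'\cos(\pi N/2n)\sum_j\chi_jD_j .
$$
So the sum vanishes. ∎

**Lemma 3.5.** *(a) Every nonconstant nondecreasing steady state is a strictly increasing front.*

*(b) At $A=1$ there is a front with $U_0=1/2$.*

*(c) Call a front normalized if $U_{-1}\le1/2\le U_0$. As $(p,\epsilon_0)$ ranges over a compact set, the tuples $(U,A,p,\epsilon_0)$ with $U$ a normalized front form a compact set, where $A\in(0,\infty)$ and $U$ carries the $\ell^\infty$ norm.*

*Proof.* Suppose that $U$ is nondecreasing and that the steady equation holds at $j$ and $j+1$. Then
$$
U_j=U_{j+1}\in(0,1)\quad\Longrightarrow\quad D_{j+k}=0\ \text{ whenever }c_k>0. \tag{3.1}
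$$

(a) By (3.1) and irreducibility, $U$ is strictly increasing. Its limits are constant steady states, and Lemma 3.4 excludes $\theta_A$.

(b) Consider the nondecreasing sequences with $U_{-j}=1-U_j$ and with $U_j=1$ for $j>m$. Applying $\Phi_1$ at the sites $|j|\le m$ preserves this compact convex set, so Brouwer's theorem gives a fixed point $U^m$. A subsequence converges pointwise to a steady state $U$ with $U_0=1/2$.

If $U\equiv1/2$, then Lemma 3.4 applies to $U^m$ for large $m$ in the subsequence. Repeated use of (3.1) with $k=N$ then gives $U^m_{m+1}=1/2$, which is false. So $U$ is nonconstant, and (a) applies.

(c) For a normalized front,
$$
1\le \frac{S_0}{AT_0}\le\frac{2^pc}{Ac_N}.
$$
Together with the reflection, this bounds $A$ and $1/A$. Any sequence of normalized fronts thus has a subsequence converging pointwise to a nondecreasing steady state. Neither limit of this state can be $\theta_A$, since the approximating fronts would then violate Lemma 3.4. The normalization forces the limits to be $0$ and $1$. Monotonicity then makes the convergence uniform. ∎

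We can now define $A_+$ as the largest prestige that admits a front. The smallest is $A_-=1/A_+$.

**Lemma 3.6.** *Let $v$ be a subsolution at $A_0$ which is positive somewhere and satisfies $\limsup_{j\to-\infty}v_j<\theta_{A_0}$. Then for each $A\in[A_-,A_0)$ there is a front with $r\le1$. In particular, $A_0\le A_+$.*

*Proof.* Replace $v_j$ by $\sup_{i\le j}(v_i)_+$. This is a nondecreasing subsolution with values in $[0,1]$. Its limit at $-\infty$ is a constant subsolution below $\theta_{A_0}$, and so is $0$.

By Lemma 2.1, $v-\delta$ is a strict subsolution at $A$ for small $\delta$. It is negative on a left half-line and is at most $1-\delta$. Hence it lies below a translate of a front at $A_-$, which is a supersolution at $A$. It follows that $\lceil v-\delta\rceil$ is nondecreasing, is not zero, and tends to $0$ at $-\infty$. It is a front by Lemma 3.5(a), and $r\le1$ by Lemma 2.2(c). ∎

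Taking for $v$ a front at $A_+$ proves Theorem 3.1(a). Lemma 3.6 and its reflection also give
$$
\limsup_{j\to-\infty}U_j<\theta_A<\liminf_{j\to+\infty}U_j\quad\Longrightarrow\quad A_-\le A\le A_+ \tag{3.2}
$$
for every steady state $U$, monotone or not.

### 3.2. Invasion

*Proof of Theorem 3.1(b).* Let $A<A_-$, let $U$ be a front at $A_-$, and put $w=(U-\delta)_+$. For small $\delta$ this is a subsolution at $A$, by Lemma 2.1. The solution $w(t)$ starting at $w$ increases to a nonzero nondecreasing steady state whose right limit exceeds $\theta_A$. There is no front at $A$, so this state is $1$.

Since $w\le1-\delta$ and $w$ vanishes on a left half-line, there is $\tau>0$ with $w_j(\tau)\ge w_{j+1}$ for all $j$. By comparison, $w_j(n\tau+t)\ge w_{j+n}(t)$. This proves the claim for $w(t)$, with any $\sigma<1/\tau$.

A general solution as in (b) lies above the one starting from a step of height greater than $\theta_A$. The right limit of the latter obeys (1.1), up to a change of time scale, and so tends to $1$. At some finite time the solution therefore lies above a translate of $w$. The case $A>A_+$ follows by reflection. ∎

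### 3.3. The tails of a front

Super-exponential tails were observed numerically in [12]. We need the following sharper information.

**Lemma 3.7.** *For a front, $\log(1/U_j)\asymp p^{|j|/N}$ and $\Delta_j:=\log(U_j/U_{j-1})\to\infty$ as $j\to-\infty$.*

*Proof.* For $j\le0$ we have $U_j\asymp S_j\asymp U_{j+N}^p$, and iteration gives the first claim. In particular $U_j/U_{j+N}\to0$. So the probability weights $\pi_k=c_kU_{j-1+k}^p/S_{j-1}$ satisfy $\sum_{k\le0}\pi_k\to0$ as $j\to-\infty$.

We now use $U_j/(1-U_j)=S_j/(AT_j)$, the inequality $T_j\le T_{j-1}$, and Jensen's inequality:
$$
\frac{\Delta_j}{1-U_j}\ge\int_{U_{j-1}}^{U_j}\frac{du}{u(1-u)}\ge\log\frac{S_j}{S_{j-1}}\ge p\sum_k\pi_k\Delta_{j+k}.
$$
Thus $\Delta_j\ge p'\min_{1\le k\le N}\Delta_{j+k}$ for some $p'>1$ and all sufficiently negative $j$. As every $\Delta_j$ is positive, $\Delta_j\to\infty$. ∎

The tail involves terms like $\exp(-p^m)$. For nonreal $p$ these do not decay as $m\to\infty$, so we cannot expect analytic dependence on $p$. A weaker property is enough.

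A smooth function belongs to the *Denjoy class* $\mathcal D$ if, on compact sets,
$$
|\partial^\alpha f|\le C^{k+1}\,\alpha!\,(\log(k+e))^k,\qquad k=|\alpha|.
$$
We use two known facts [4, §4; 14].

- The class contains the real analytic functions. It is closed under composition and differentiation, and the implicit function theorem holds in it.
- By the Denjoy–Carleman theorem, a function of class $\mathcal D$ on an open interval is zero if all its derivatives vanish at one point. In particular, it is zero if its zeros accumulate in the interval.

**Proposition 3.8.** *Near a front $U^*$ with $r=1$, the function $A(s,p,\epsilon_0)$ of Lemma 2.2(d) is of class $\mathcal D$.*

*Proof.* Stars denote values at $U^*$.

*Step 1: elimination of the tails.* Let $M$ be large and let $B=\{-M,\dots,-M+N-1\}$. The steady equations at the sites $j<-M$ involve only those sites and $B$. Since $p>1$, they define a contraction on a small ball $\sup_{j<-M}|u_j|\le\rho$, provided $|u|\le\rho$ on $B$. For large $M$ the left tail is therefore a $C^1$ function of
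$$
\zeta=\big((\log u_j)_{j\in B},\,A,\,p,\,\epsilon_0\big)
$$
near $\zeta^*$. The right tail is treated in the same way.

Substituting the tails leaves finitely many equations, including $u_o=s$, for $(u_{-M},\dots,u_M,A)$. Their Jacobian is invertible, because a null vector would extend to a null vector of the derivative in Lemma 2.2(d). It thus suffices to show that each tail value is of class $\mathcal D$ in $\zeta$.

*Step 2: logarithmic variables.* Put $\lambda_j=\log u_j$ and $h=\log(c_N/(Ac))$. The tail equations become $\lambda_j=p\lambda_{j+N}+h+G_j$, where
$$
G_j=\log\frac{1+\sum_{k<N}(c_k/c_N)\,e^{p(\lambda_{j+k}-\lambda_{j+N})}}{\sum_k(c_k/c)\big[(1-e^{\lambda_{j+k}})^p+A^{-1}e^{p\lambda_{j+k}}\big]} .
$$
Let $\zeta$ be complex, and let $g=(g_j)_{j<-M}$ be a complex sequence with $\|g\|_\infty<1$. Define $\lambda_j$ recursively by
$$
\lambda_j=p\lambda_{j+N}+h+g_j,\qquad j<-M.
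$$
The tail equations then read $g_j=G_j(g,\zeta)$.

The differences $\Delta_j=\lambda_j-\lambda_{j-1}$ satisfy $\Delta_j=p\Delta_{j+N}+g_j-g_{j-1}$ for $j<-M$. Let $m=m(j)\geq0$ be defined by $j+mN\in B$, and fix $p_0\in(1,p^*)$. Summing the two recursions gives
$$
\lambda_j=p^m\big(\lambda^*_{j+mN}+O(1)\big),\qquad \Delta_j=p^m\big(\Delta^*_{j+mN}+O(1)\big). \tag{3.3}
$$
This holds for $\zeta$ in a complex neighborhood $\Omega$ of $\zeta^*$ on which $|p|\ge p_0$. The neighborhood depends on $M$, but the $O(1)$ bounds do not depend on $M$, $j$ or $g$. By Lemma 3.7,
$$
K=\min_{i\in B}\min(-\lambda_i^*,\Delta_i^*)\to\infty\quad\text{as }M\to\infty .
$$

*Step 3: holomorphic approximation.* Let
$$
\Omega_n=\{\zeta\in\Omega:|\arg p|<1/(n+2)\}.
$$
If $1\le m(j)\le n$, then every power of $p$ that enters $G_j$ through (3.3) has exponent between $m(j)-1$ and $n+2$. On $\Omega_n$ these powers have argument less than $1$ in modulus, and $\cos1>1/2$. So for large $K$, each exponential in $G_j$ has modulus at most $\exp(-\frac12Kp_0^{m(j)-1})$. With principal branches, $G_j$ is holomorphic and
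$$
|G_j|\le C\exp\big(-\tfrac12Kp_0^{m(j)-1}\big), \tag{3.4}
$$
where $C$ is independent of $M$. Fix $M$ so large that $K\ge2$, $e^{-K/2}\le\rho$, and the right side of (3.4) is at most $1/4$.

Define $\mathcal M_n(g)_j=G_j$ if $m(j)\le n$, and $\mathcal M_n(g)_j=0$ otherwise. This holomorphic map sends the unit ball into the ball of radius $1/4$. By Cauchy's estimate it is a contraction of the smaller ball, with constant $1/3$. Its fixed point $g^n$ is holomorphic on $\Omega_n$, and (3.4) gives
$$
\|g^{n+1}-g^n\|_\infty\le C\exp(-p_0^{\,n})\quad\text{on }\Omega_{n+1},\qquad g^0=0 .
$$
For real $\zeta$ the limit $g=\lim g^n$ is real and solves all the tail equations, with $0<u_j\le\rho$. By uniqueness, it gives the tail of Step 1.

*Step 4: derivatives.* Locally uniformly in real $\zeta$, the set $\Omega_{n+1}$ contains a polydisc about $\zeta$ of radius $\eta/(n+1)$, for some $\eta>0$. Cauchy's estimates give
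$$
|\partial^\alpha g_j|\le C^{k+1}\alpha!\sum_{n\ge0}(n+1)^k\exp(-p_0^{\,n}),\qquad k=|\alpha|.
$$
For a suitable $C_1$, we have $(n+1)^k\le\exp(p_0^{\,n}/2)$ whenever $n+1>C_1\log(k+e)$. The sum is therefore at most $C(C_1\log(k+e))^k$. Hence each $g_j$, and so each tail value, is of class $\mathcal D$. ∎

### 3.4. Pinning

*Proof of Theorem 3.2.* Let $E$ be the set of $(p,\epsilon_0)\in(1,\infty)\times[0,\infty)$ for which $A_+=1$.

*The set $E$ is closed.* If $A<A_+$ and $U$ is a front at $A_+$, then $U-\delta$ is a strict subsolution at $A$ for small $\delta$. It remains one under small changes of $(p,\epsilon_0)$. By Lemma 3.6, $A_+$ is lower semicontinuous.

*On $E$, every front has $r=1$.* Otherwise Lemma 2.2(b) provides a strict subsolution close to the front. It remains a subsolution for some $A>1$, and Lemma 3.6 gives $A_+>1$.

*Large $\epsilon_0$ lies outside $E$.* At the front of Lemma 3.5(b), formula (2.1) gives
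$$
r\ge L_{00}=\frac{p\,2^{1-p}c_0}{S_0+T_0}\ge\frac{p\,2^{1-p}c_0}{2^{1-p}c_0+(c-c_0)}.
$$
This exceeds $1$ as soon as $(p-1)c_0>2^{p-1}(c-c_0)$. Recall that $c-c_0$ does not depend on $\epsilon_0$.

*Large $p$ lies outside $E$.* Put $\kappa=c_N/(5c)$, and let
$$
v_j=0\ \ (j<0),\qquad v_j=\kappa\ \ (0\le j<N),\qquad v_j=1-p^{-2}\ \ (j\ge N).
$$
For large $p$ and $j\ge0$ we have $S_j\ge c_N/2$ and $T_j\le c$, so $\Phi_2(v)_j\ge\kappa$. For $j\ge N$ we also have $T_j\le c(1-\kappa)^p$, so $1-\Phi_2(v)_j\le p^{-2}$ for large $p$. Thus $v$ is a subsolution at $A=2$, and $A_+\ge2$.

*Continuation.* Let $\Gamma$ be a parameter line on which either $p$ or $\epsilon_0$ is fixed, and let $\mu$ be the other parameter. Suppose that $\mu^*\in\Gamma$ is a limit of distinct points $\mu_n\in E\cap\Gamma$. Then $\mu^*\in E$.

Let $U^*$ be any normalized front at $\mu^*$. It has $A=1$ and $r=1$. By Lemma 2.2(d), the steady states in an open neighborhood of $(U^*,1,\mu^*)$ form a family $(U(s,\mu),A(s,\mu))$ over a small rectangle. These states are uniformly close to $U^*$, so (3.2) applies to them. It gives
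$$
A(s,\mu_n)=1\quad\text{for all }s\text{ and all large }n .
$$
For fixed $s$, the function $\mu\mapsto A(s,\mu)-1$ is of class $\mathcal D$ by Proposition 3.8, and its zeros accumulate at $\mu^*$. Hence $A\equiv1$ on the rectangle.

The union of these neighborhoods contains all normalized fronts at $\mu^*$. By Lemma 3.5(c), it also contains all normalized fronts, of any prestige, at every $\mu$ near $\mu^*$. All of these fronts therefore have $A=1$. So $E$ contains a neighborhood of $\mu^*$ in $\Gamma$.

We have shown that the set of accumulation points of $E\cap\Gamma$ is open in $\Gamma$. It is also closed, and it omits all large $\mu$. Since $\Gamma$ is connected, this set is empty. Thus $E\cap\Gamma$ is bounded and has no accumulation point in $\Gamma$, which is the assertion for both kinds of line. ∎

**Remark.** Take $\epsilon_0=0$ on the nearest-neighbor lattice. Theorem 3.2 and lower semicontinuity give $\liminf_{R_1\to\infty}A_+>1$ for all but countably many $p>1$. Also, for any given $p$, fronts are pinned in all rational directions at once, apart from countably many couplings.

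### 3.5. The case $p=2$

*Proof of Theorem 3.3.* After division by $\epsilon_1$, the kernel is $c_{\pm1}=1$ and $c_0=a$, where $a=\epsilon_0/\epsilon_1+2(d-1)\ge2$. By Lemma 3.6 it suffices to show that
$$
v=(\dots,0,\,0,\,\xi,\,0.64,\,0.96,\,0.99,\,0.99,\dots),\qquad \xi=\Big(0.149-\frac{a-2}{20}\Big)_+,
$$
is a subsolution at $A=1.005$. We check that the residual $R_j=(1-v_j)S_j-Av_jT_j$ is nonnegative at each site. This is clear where $v_j=0$.

At the sites with value $0.96$ or $0.99$, the residual increases with $a$, because these values exceed $\theta_A$. So we may take $a=2$. At the value $0.96$ and at the first $0.99$, the residuals are
$$
0.04\,(3.2329)-0.9648\,(0.1329)>0,\qquad 0.01\,(3.8619)-0.99495\,(0.0019)>0 .
$$
At the later sites $v$ is locally constant and exceeds $\theta_A$, so the residual is positive.

At the site with value $0.64$,
$$
R=0.06409728\,a-0.31245312+1.2864\,\xi-0.2832\,\xi^2 .
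$$
This is a concave function of $a$ on $[2,4.98]$, and is increasing for larger $a$. It exceeds $0.001$ at $a=2$, and exceeds $0.006$ at $a=4.98$.

At the site with value $\xi>0$ we have $a=4.98-20\xi$, and
$$
R=0.4096-6.549748\,\xi+35.0898\,\xi^2-70.1849\,\xi^3+40.1\,\xi^4 .
$$
On $[0,0.149]$ we have $R''\ge70.17-421.2\,\xi>0$, while $R'(0.149)<-0.23$. So $R$ is decreasing there, and $R\ge R(0.149)>0.0003$. ∎

The bound is close to the numerical limit $1.0082$ reported in [12].

### 3.6. Spectral stability and multiple stripes

*Proof of Theorem 3.1(c).* Fix $p$ and $\epsilon_0$. The spectral radius is continuous on compact operators. So by Lemma 3.5(c), the normalized fronts with $r=1$ form a compact set. Cover it by finitely many compact arcs $(U(s),A(s))$ from Lemma 2.2(d).

The prestige of each such front is a critical value of $A(s)$. By Proposition 3.8, on each arc $\partial_sA$ either vanishes identically or has finitely many zeros. So only finitely many values of $A$ admit a front with $r=1$.

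For every other $A\in[A_-,A_+)$, Lemma 3.6 gives a front with $r<1$. Let $y=(1-L)^{-1}\mathbf 1$. The weight $x\mapsto y_{\nu\cdot x}$ satisfies the hypothesis of Lemma 2.2(a) on $\mathbb Z^d$, which proves stability on the full lattice.

For stripes, note that $U_{-j}$ is also a steady state, and that $y_j\to1$ as $|j|\to\infty$. Place translates of $U_j$ and $U_{-j}$ alternately at prescribed positions, at least $n$ apart, and switch from one to the next at the midpoints. Call the result $\tilde U$, and form $\tilde y$ from $y$ in the same way. As $n\to\infty$, uniformly in the positions,
$$
\|\Phi_A(\tilde U)-\tilde U\|_\infty\to0,\qquad L(\tilde U)\tilde y\le\tilde y-1+o(1).
$$
For large $n$, the map $\Phi_A$ is therefore a contraction of a small ball about $\tilde U$ in the norm $\sup_j|w_j|/\tilde y_j$. Its fixed point satisfies $L\tilde y\le\tilde y-1/2$, and Lemma 2.2(a) applies as before. ∎

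## 4. Spots

A *spot* is a nonzero steady state on $\mathbb Z^d$ that tends to $0$ at infinity.

### 4.1. Existence

We work on the nearest-neighbor lattice with $d\ge2$ and $p=2$, and let $A_\pm$ refer to $\nu=e_1$. By Theorem 3.3, the interval $[A_-,1)$ contains $[1/1.005,1)$ at every coupling.

**Theorem 4.1.** *Let $\epsilon_0\ge0$, $\epsilon_1>0$ and $A\in[A_-,1)$. For every finite set $F\subset\mathbb Z^d$ and every $\varepsilon>0$, there is a spot with $u\ge1-\varepsilon$ on $F$, with connected superlevel sets, and with $r\le1$. Except for countably many $A$, all these spots are exponentially stable. For $A>A_+$ there are no spots.*

*Proof.* We obtain a subsolution by minimizing an energy on a large cube, a device familiar from elliptic equations [3]. Here the energy belongs to an auxiliary equation.

Fix $A_0\in(A,1)$. Put $c=\sum_zJ(z)$ and $\eta=c(1-A_0)/2$. Let $Q=\{1-n,\dots,n\}^d$, and let $w$ minimize
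$$
\mathcal E(w)=\frac12\sum_{x,z}J(z)\,w_x^2(1-w_{x+z})^2-\eta\sum_x\Big(\frac{w_x^2}2-\frac{w_x^3}3\Big)
$$
among functions with values in $[0,1]$ that vanish outside $Q$. Comparison with the indicator of $Q$ gives $\mathcal E(w)\le Cn^{d-1}-\eta|Q|/6$. The first sum is nonnegative, so $\max w\to1$ as $n\to\infty$. Fix $n$ with $\max w>1-\varepsilon/2$.

Wherever $w_x>0$, minimality gives $\partial\mathcal E/\partial w_x\le0$. That is,
$$
wT\le(1-w)(S+\eta w), \tag{4.1}
$$
and this holds trivially where $w_x=0$. Add $wS$ to both sides and use $S+T\ge c/2$. We obtain $(c/2-\eta)w\le S$, and hence $S+\eta w\le S/A_0$. Inserting this in (4.1) gives $A_0wT\le(1-w)S$. So $w$ is a finitely supported subsolution at $A_0$.

Replace $w$ by the maximum of its images under the group generated by the reflections $x_i\mapsto1-x_i$. For large $m$, set
$$
v_x=\max_{|z|_\infty\le m}w_{x+z}.
$$
This is again a finitely supported subsolution at $A_0$, and it equals $\max w$ on $F$. It is symmetric under each reflection and nonincreasing in each $x_i\ge1$. The map $\Phi_A$ preserves these last two properties.

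For small $\delta<\varepsilon/2$, Lemma 2.1 makes $v-\delta$ a strict subsolution at $A$. Let $U$ be a front at $A_-$. Then
$$
\bar u_x=\min_i U_{\ell-|x_i|}
$$
is a supersolution at $A$ which tends to $0$ at infinity, and it lies above $v-\delta$ for large $\ell$. So $u=\lceil v-\delta\rceil$ is a spot with $u\ge1-\varepsilon$ on $F$. Its superlevel sets are connected, by the symmetry and monotonicity. Lemma 2.2(c) gives $r\le1$.

For $p=2$ we may drop the positive parts in $S$ and $T$ without changing these states or their linearizations. The map $\Phi_A$ is then analytic, and so are the arcs of Lemma 2.2(d). Sequences tending to zero form a separable space, so the spots with $r=1$ are covered by countably many arcs. On each arc $A(s)$ has countably many critical values. For all other $A$ we have $r<1$, and Lemma 2.2(a) applies.

Finally, let $A>A_+$. Theorem 3.1(b), applied in the directions $\pm e_1$, shows that every solution which initially tends to $0$ at infinity converges uniformly to $0$. ∎

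### 4.2. Dynamics

The rule proposed in [12] holds on every finite network with irreducible $I$, and for every $p>1$. This includes the finite squares with Neumann conditions used there.

**Theorem 4.2.** *Let $\Lambda$ be finite, let $u^*\neq0,1$ be a steady state at $A_0$, and let $A<A_0$. Let $u^\sharp$ be the least steady state at $A$ lying above $u^*$. The solution starting at $u^*$ increases to $u^\sharp$, and every solution starting near $u^*$ converges to $u^\sharp$. Either $u^\sharp\equiv1$, or $u^\sharp$ has $r\le1$. Except for countably many $A$, it is exponentially stable.*

*For $A>A_0$ the same holds with decreasing solutions, the greatest steady state below $u^*$, and the consensus state $0$.*

*Proof.* Since $0<u^*<1$, we have $\Phi_A(u^*)>u^*$ at every site. So $u^*$ is a strict subsolution, and $u^\sharp=\lceil u^*\rceil>u^*$ at every site. For small $\delta$, continuity gives $\Phi_A(u^*-\delta)\ge u^*$, and hence $\lceil u^*-\delta\rceil=u^\sharp$. By comparison, every solution starting between $u^*-\delta$ and $u^\sharp$ converges to $u^\sharp$. This order interval is a neighborhood of $u^*$.

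If $u^\sharp\equiv1$, then $L=0$ and the state is exponentially stable. Otherwise Lemma 2.2(c) gives $r\le1$. As $\Phi_A$ is analytic on $(0,1)^\Lambda$, the case $r=1$ occurs for only countably many $A$, as in Theorem 4.1. The case $A>A_0$ follows from the symmetry $(u,A)\mapsto(1-u,1/A)$. ∎

## 5. Conclusions and future challenges

Stable coexistence in (1.2) is not confined to weak coupling or to $p=2$. Apart from exceptional parameters that are isolated on every line of fixed $p$ or fixed coupling, a boundary between the languages withstands a nonzero difference in prestige. For $p=2$ this holds along the axes at every coupling, and the more prestigious language can occupy stable islands of any size.

Several questions remain.

- We have not shown that the exceptional set in Theorem 3.2 is empty, except in the case covered by Theorem 3.3.
- The construction of large spots uses an energy that we have only for $p=2$.
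- Outside the pinning interval we proved invasion at positive speed, but did not study the traveling profile or the scaling of its speed near $A_\pm$.
- It would be useful to know how much of the theory survives when the prestige varies in space. For linear coupling, a related problem with obstacles is treated in [9].
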